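# A short proof of Beklemishev's isomorphism theorem for the reflection calculus with conservativity operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beklemishev proved that the Lindenbaum–Tarski algebra of the variable-free fragment of $\mathrm{RC}^\nabla$ has four other descriptions: by arithmetical theories, by sequences of ordinals, by bounded RC-theories, and by cones in the Ignatiev frame. We give a short, self-contained proof of the whole theorem. We map ordinal sequences into an arbitrary $\mathrm{RC}^\nabla$-algebra by an explicit formula. One identity shows that this map is a homomorphism, and irreflexivity of the target makes it injective. No earlier result about reflection calculi, words or the Ignatiev frame is assumed.

## 1. Introduction

The reflection calculus RC of Dashkov [7] and Beklemishev [4] has operators $\Diamond_n$ representing uniform $\Pi_{n+1}$-reflection. Its extension $\mathrm{RC}^\nabla$ adds operators $\nabla_n$, which send a theory to its $\Pi_{n+1}$-fragment. The main theorem of [1] is as follows. All five structures are defined below.

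**Theorem 1** (Beklemishev [1, §9]). *The following semilattices with operators $\Diamond_n,\nabla_n$ $(n<\omega)$ are isomorphic:*

1. *the algebra $\mathfrak G^0_T$ of arithmetical theories generated by $T$, for any sound Gödelian extension $T$ of elementary arithmetic $\mathrm{EA}$;*
2. *the Lindenbaum–Tarski algebra $\mathfrak L$ of the variable-free fragment of $\mathrm{RC}^\nabla$;*
3. *the Ignatiev algebra $\mathfrak I$;*
4. *the algebra $\mathfrak T$ of bounded variable-free RC-theories;*
5. *the algebra $\mathfrak C$ of cones in the Ignatiev frame.*

### The previous proof

To my knowledge, the only previous proof is that of [1] and the conference papers it incorporates. It has four stages.

- It imports the theory of words from [2, 4], including their well-ordering and the computation of their order types.
- It develops a normal form theory for $\mathrm{RC}^\nabla$: ordered formulas, reduction to words modulo $\nabla_n$, weak normal forms, invariance of their tails, and unique "fat" normal forms.
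- It shows that $\mathfrak I$ satisfies the axioms, using Ignatiev's completeness theorem [12] and Icard's description of the sets defined by words [11]. It then evaluates the normal forms in $\mathfrak I$.
- It treats $\mathfrak T$ by a strong completeness theorem, obtained from topological compactness.

Related work addresses different statements. Joosten [13] connected Ignatiev's sequences with unions of Turing progressions, and [6] extends this connection to transfinite hierarchies. The note [5] builds on Theorem 1. Hermo Reyes and Joosten [10] obtain similar normal forms in a calculus where ordinal iterations are primitive and versions of Schmerl's formulas [14] are axioms.

### What is new

The contribution is the proof. We reverse the direction of the argument and define a map *from* $\mathfrak I$ into any $\mathrm{RC}^\nabla$-algebra:
$$h(a)=\bigwedge_n t_n(a_n),$$
where the $t_n(\alpha)$ are explicit closed terms. The identity in Lemma 3 shows that $h$ is a homomorphism. Its image is then automatically the subalgebra generated by $\top$, so no normal form theory for $\mathrm{RC}^\nabla$ is needed. Nor do we need to verify the axioms in $\mathfrak I$.

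A formula recovering $a_n$ from $h(a)$ gives injectivity. The same formula classifies the bounded theories, replacing Kripke completeness and compactness.

The few facts about words that we need are proved in Lemmas 2 and 6. The only outside tools are Cantor normal form and the textbook arithmetic listed in Section 4.

Several ingredients are borrowed, and all of them are reproved here. Recursion (6) inverts the usual assignment of ordinals to words [2]. Lemmas 2 and 6 are versions of standard arguments about words (see [8]). Lemma 3 is an algebraic analogue of Schmerl's formula, and $h(a)$ is an algebraic form of Joosten's Turing–Taylor expansion. The rounding of sequences, the auxiliary conjunct $c$ in Theorem 4, the arithmetical soundness argument and formula (13) follow [1].

## 2. Definitions

### Algebras

An *RC-algebra* is a meet-semilattice with top $\top$ and monotone operators $\Diamond_n$ $(n<\omega)$ satisfying
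$$\Diamond_n\Diamond_nx\le\Diamond_nx,\qquad \Diamond_{n+1}x\le\Diamond_nx,\tag{R1}$$
$$\Diamond_nx\wedge\Diamond_my\le\Diamond_n(x\wedge\Diamond_my)\qquad(m<n).\tag{R2}$$
An *$\mathrm{RC}^\nabla$-algebra* has a second family of monotone operators $\nabla_n$, also satisfying (R1) and (R2), such that for $m\le n$
$$x\le\nabla_nx,\quad \Diamond_nx\le\nabla_nx,\quad \Diamond_m\nabla_nx\le\Diamond_mx,\quad \nabla_n\Diamond_mx\le\Diamond_mx.\tag{R3}$$

These are the axioms of the two calculi, with $\vdash$ read as $\le$. The Lindenbaum–Tarski algebras of their variable-free fragments are therefore the initial RC-algebra $\mathfrak F$ and the initial $\mathrm{RC}^\nabla$-algebra $\mathfrak L$.

We write $M^0$ for the subalgebra of $M$ generated by $\top$. An algebra is *irreflexive* if no element satisfies $x\le\Diamond_0x$.

For $m\le n$ the axioms give at once
$$\nabla_m\nabla_nx=\nabla_mx,\qquad \Diamond_m\nabla_nx=\Diamond_mx=\nabla_n\Diamond_mx.\tag{1}$$
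For $m<n$, a conjunct of index $m$ can be pulled out of an operator of index $n$:
$$\Diamond_n(x\wedge\Diamond_my)=\Diamond_nx\wedge\Diamond_my,\tag{2}$$
$$\nabla_n(x\wedge\nabla_my)=\nabla_nx\wedge\nabla_my,\qquad \Diamond_n(x\wedge\nabla_my)=\Diamond_nx\wedge\Diamond_my.\tag{3}$$
Here $\le$ follows from monotonicity and (R1), and $\ge$ follows from (R2). The last identity also uses $\Diamond_m\nabla_my=\Diamond_my\le\nabla_my$. Identity (2) holds in every RC-algebra.

### Ordinals

All ordinals are below $\varepsilon_0$. Suppose $\alpha>0$ has Cantor normal form $\omega^{\alpha_1}+\dots+\omega^{\alpha_k}$ with $\alpha_1\ge\dots\ge\alpha_k$. Let $\ell\alpha=\alpha_k$, and let $\alpha^-$ be the sum of the first $k-1$ terms. Both are smaller than $\alpha$. Put $\ell0=0$. We use three facts.

- **(O1)** If $\alpha=\beta+\omega^\gamma$, then $\ell\alpha=\gamma$ and $\alpha^-\le\beta<\alpha$.
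- **(O2)** If $\alpha^-<\beta<\alpha$, then $\ell\beta<\ell\alpha$.
- **(O3)** If $\beta<\alpha$ and $\gamma\le\ell\alpha$, then $\beta+\omega^\gamma\le\alpha$.

The first is the rule for adding normal forms. For the second, write $\beta=\alpha^-+\nu$ with $0<\nu<\omega^{\ell\alpha}$. For the third, write $\alpha=\beta+\nu$ with $\nu>0$. Then $\ell\nu=\ell\alpha$, so $\nu\ge\omega^\gamma$.

Let $\lceil\alpha\rceil_\gamma$ be the least $\delta\ge\alpha$ with $\ell\delta\ge\gamma$. By (O1) and (O3),
$$\lceil\alpha+1\rceil_\gamma=\alpha+\omega^\gamma,\qquad
\lceil\alpha\rceil_\gamma=\begin{cases}\alpha&\text{if }\gamma\le\ell\alpha,\\ \alpha+\omega^\gamma&\text{otherwise.}\end{cases}\tag{4}$$

### The Ignatiev algebra

Let $E$ be the set of eventually zero sequences $a=(a_0,a_1,\dots)$ of ordinals, and let
$$I=\{a\in E: a_{i+1}\le\ell a_i\text{ for all }i\}.$$
We say that $a$ *dominates* $b$, written $a\le_{\mathfrak I}b$, if $a_i\ge b_i$ for all $i$.

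The *rounding* $\hat a\in I$ of $a\in E$ is computed from right to left: keep the zero tail, and put $\hat a_i=\lceil a_i\rceil_{\hat a_{i+1}}$. By downward induction on the coordinate, *a member of $I$ dominates $a$ if and only if it dominates $\hat a$.*

The algebra $\mathfrak I$ is the ordered set $(I,\le_{\mathfrak I})$, whose top is $(0,0,\dots)$, with the operators
$$\nabla_na=(a_0,\dots,a_n,0,\dots),\qquad \Diamond_na=(b_0,\dots,b_n,0,\dots),$$
where $b_{n+1}=0$ and $b_i=a_i+\omega^{b_{i+1}}$ for $i\le n$.

Write $a^{[n]}=(a_0+1,\dots,a_n+1,0,\dots)$. The property of rounding just noted and (4) show that meets exist and that
$$a\wedge b=\widehat{\max(a,b)},\qquad \Diamond_na=\widehat{a^{[n]}},\tag{5}$$
where the maximum is taken coordinatewise. We do not assume that $\mathfrak I$ satisfies (R1)–(R3).

## 3. The homomorphism

In any RC-algebra define, by recursion on $\alpha$ for all $n$ at once,
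$$w_n(0)=\top,\qquad w_n(\alpha)=d_n(\alpha^-)\wedge w_{n+1}(\ell\alpha)\ \ (\alpha>0),\qquad d_n(\alpha)=\Diamond_nw_n(\alpha).\tag{6}$$

**Lemma 2.** *The following hold in every RC-algebra.*

(a) $d_n(\alpha^-)\wedge d_{n+1}(\ell\alpha)\le d_n(\alpha)$, *where the first conjunct is omitted if $\alpha=0$.*

(b) *If $\beta<\alpha$, then $w_n(\alpha)\le d_n(\beta)$ and $d_n(\alpha)\le d_n(\beta)$.*

(c) $w_n(\beta+\omega^\gamma)=d_n(\beta)\wedge w_{n+1}(\gamma)$ *for all $\beta,\gamma$. In particular, $w_n(\beta+1)=d_n(\beta)$.*

*Proof.* (a) By (2), the left side equals $\Diamond_{n+1}w_n(\alpha)$. Apply (R1).

(b) The second inequality follows from the first by applying $\Diamond_n$. We prove the first by induction on $\alpha$, for all $n$, with a side induction on $\beta$.

If $\beta\le\alpha^-$, then $w_n(\alpha)\le d_n(\alpha^-)\le d_n(\beta)$ by the main hypothesis. Otherwise $\ell\beta<\ell\alpha$ by (O2), and the main hypothesis gives
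$$w_n(\alpha)\le w_{n+1}(\ell\alpha)\le d_{n+1}(\ell\beta).$$
The side hypothesis gives $w_n(\alpha)\le d_n(\beta^-)$. Now apply (a) to $\beta$.

(c) Put $\alpha=\beta+\omega^\gamma$. By (O1) and (b),
$$w_n(\alpha)\le d_n(\beta)\wedge w_{n+1}(\gamma)\le d_n(\alpha^-)\wedge w_{n+1}(\gamma)=w_n(\alpha).\qquad\square$$

In an $\mathrm{RC}^\nabla$-algebra put $t_n(\alpha)=\nabla_nw_n(\alpha)$. Lemma 2, (1) and (R3) give
$$t_n(0)=\top,\qquad t_n(\beta+1)=d_n(\beta),\qquad t_n(\alpha)\le d_n(\beta)\le t_n(\beta)\ \text{ for }\beta<\alpha.\tag{7}$$

**Lemma 3** (the rounding identity). *In every $\mathrm{RC}^\nabla$-algebra,*
$$\nabla_n\bigl(t_n(\alpha)\wedge t_{n+1}(\gamma)\bigr)=t_n(\lceil\alpha\rceil_\gamma).$$

*Proof.* Let $x=t_n(\alpha)\wedge t_{n+1}(\gamma)$.

If $\gamma\le\ell\alpha$, then $w_n(\alpha)\le w_{n+1}(\ell\alpha)\le t_{n+1}(\ell\alpha)\le t_{n+1}(\gamma)$. Hence $w_n(\alpha)\le x\le t_n(\alpha)$. Applying $\nabla_n$ gives $\nabla_nx=t_n(\alpha)$.

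If $\gamma>\ell\alpha$, then by (7) the element $x$ lies below the left side of Lemma 2(a). Thus $x\le d_n(\alpha)\le t_n(\alpha)$, and
$$x=d_n(\alpha)\wedge t_{n+1}(\gamma)=\nabla_{n+1}\bigl(d_n(\alpha)\wedge w_{n+1}(\gamma)\bigr)=\nabla_{n+1}w_n(\alpha+\omega^\gamma).$$
The second equality is (3), since $d_n(\alpha)=\nabla_nd_n(\alpha)$. The third is Lemma 2(c). Applying $\nabla_n$ gives $\nabla_nx=t_n(\alpha+\omega^\gamma)$. $\square$

**Theorem 4.** *Let $M$ be an $\mathrm{RC}^\nabla$-algebra. For $a\in E$ put $h(a)=\bigwedge_it_i(a_i)$, omitting the conjuncts $t_i(0)=\top$. Then $h$ restricts to a homomorphism from $\mathfrak I$ onto $M^0$. If $M^0$ is irreflexive, then for all $a\in I$*
$$h(a)\le d_n(\beta)\iff\beta<a_n,\tag{8}$$
*and $h:\mathfrak I\to M^0$ is an isomorphism.*

*Proof.* **Rounding.** Lemma 3, (7) and the law $x\le\nabla_nx$ give
$$t_n(\alpha)\wedge t_{n+1}(\gamma)=t_n(\lceil\alpha\rceil_\gamma)\wedge t_{n+1}(\gamma).$$
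Applying this to the coordinates from right to left, we obtain $h(a)=h(\hat a)$ for all $a\in E$.

From now on let $a,b\in I$.

**Top and meets.** Clearly $h(0,0,\dots)=\top$. By (7) and (5),
$$h(a)\wedge h(b)=h(\max(a,b))=h(a\wedge b).$$

**The operators $\nabla_n$.** Put $x_n=\bigwedge_{i\le n}t_i(a_i)$ and $x_{-1}=\top$. Since $a_{n+1}\le\ell a_n$, (3) and Lemma 3 give
$$\nabla_nx_{n+1}=x_{n-1}\wedge\nabla_n\bigl(t_n(a_n)\wedge t_{n+1}(a_{n+1})\bigr)=x_n.$$
For large $k$ we have $h(a)=x_{k+1}$. Hence, by (1),
$$\nabla_nh(a)=\nabla_n\nabla_{n+1}\cdots\nabla_kx_{k+1}=x_n=h(\nabla_na).$$

**The operators $\Diamond_n$.** By (1), $\Diamond_nh(a)=\Diamond_n\nabla_nh(a)=\Diamond_nx_n$. So (3), (1), (7) and (5) give
$$\Diamond_nh(a)=\bigwedge_{i\le n}d_i(a_i)=h(a^{[n]})=h(\Diamond_na).\tag{9}$$

Thus $h$ is a homomorphism. Its image is a subalgebra contained in $M^0$, and so equals $M^0$.

**Injectivity.** The implication $\Leftarrow$ in (8) follows from (7). If $\Rightarrow$ fails, then $h(a)\le d_n(a_n)$ by Lemma 2(b). Put $c=\bigwedge_{i<n}d_i(a_i)$. By (9), (2) and (R1),
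$$h(a)\wedge c\le\Diamond_nh(a)\wedge c=\Diamond_n\bigl(h(a)\wedge c\bigr)\le\Diamond_0\bigl(h(a)\wedge c\bigr).$$
This contradicts irreflexivity. So (8) holds, and it determines $a$ from $h(a)$. $\square$

## 4. Arithmetic: $\mathfrak G^0_T\cong\mathfrak I\cong\mathfrak L$

A *Gödelian extension* of EA is a theory in the language of EA whose axioms are given by an elementary formula, and which provably in EA contains EA. We write $\Box_\sigma$ for the provability predicate of the theory given by $\sigma$.

Fix such an extension $T$ that is *sound*, meaning that all its theorems are true. Put
$$\sigma\le\tau\quad\text{iff}\quad T\vdash\forall x\,(\Box_\tau x\to\Box_\sigma x).$$
The algebra $\mathfrak G_T$ consists of the elementarily presented theories $\sigma\le T$, modulo the associated equivalence. Its top is $T$ and its meet is union. The operators are as follows.

- $\Diamond_n\sigma$ is $T$ plus the schema $\forall x\,(\Box_\sigma\varphi(\bar x)\to\varphi(x))$ for $\varphi\in\Pi_{n+1}$.
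- $\nabla_n\sigma$ is $T$ plus all $\Pi_{n+1}$-theorems $\pi$ of $\sigma$. These are presented by Craig's trick, as axioms $\pi\vee\bar p\ne\bar p$ where $p$ is a $\sigma$-proof of $\pi$.

We use the formalized deduction theorem, provable $\Sigma_1$-completeness, and Gödel's second incompleteness theorem. We also use a standard consequence of partial truth definitions: verifiably in EA, the reflection schema above is equivalent over EA to a single $\Pi_{n+1}$-sentence $\rho_n(\sigma)$. The sentence $\rho_0(\sigma)$ is equivalent to $\mathrm{Con}(\sigma)$. See [3, 9].

**Lemma 5.** *$\mathfrak G_T$ is an $\mathrm{RC}^\nabla$-algebra, and $\mathfrak G^0_T$ is irreflexive.*

*Proof.* We have two criteria.

- **(A)** $\tau\le\nabla_n\sigma$ iff $T$ proves that every $\Pi_{n+1}$-theorem of $\sigma$ is a theorem of $\tau$.
- **(B)** $\tau\le\Diamond_n\sigma$ iff $\tau\vdash\rho_n(\sigma)$.

For the nontrivial direction of (A), reason in $T$. Given a $\nabla_n\sigma$-proof of $\varphi$, conjoin the sentences occurring in its Craig axioms and combine the $\sigma$-proofs displayed in those axioms. This elementary construction gives a $\Pi_{n+1}$-theorem $\pi$ of $\sigma$ with $T\vdash\pi\to\varphi$, so $\tau\vdash\varphi$. (This observation is credited to Visser in [1].) Criterion (B) follows from the soundness and $\Sigma_1$-completeness of $T$.

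By (A), $\sigma\le\nabla_n\sigma$, and these two theories provably have the same $\Pi_{n+1}$-theorems. The criteria now give monotonicity of all the operators, (R1) for $\nabla$, the law $\Diamond_{n+1}\sigma\le\Diamond_n\sigma$, and $\Diamond_m\nabla_n\sigma\le\Diamond_m\sigma$ for $m\le n$. For $m\le n$ the sentence $\rho_m(\sigma)$ is $\Pi_{n+1}$, so also $\nabla_n\Diamond_m\sigma\le\Diamond_m\sigma$.

Provably in $T$, if $\sigma\vdash\pi$ with $\pi\in\Pi_{n+1}$, then $T\vdash\Box_\sigma\pi$, and hence $\Diamond_n\sigma\vdash\pi$. Thus $\Diamond_n\sigma\le\nabla_n\sigma$. It follows that $\Diamond_n\Diamond_n\sigma\le\nabla_n\Diamond_n\sigma\le\Diamond_n\sigma$.

For (R2), let $m<n$. If $\theta\in\Pi_{m+1}$ and $\varphi\in\Pi_{n+1}$, then $\theta\to\varphi$ is $\Pi_{n+1}$ up to logical equivalence. We use this twice.

- Reason in $T$. If $\sigma\wedge\nabla_m\tau$ proves $\pi\in\Pi_{n+1}$, then $\sigma\vdash\theta\to\pi$ for some $\Pi_{m+1}$-theorem $\theta$ of $\tau$. Hence $\nabla_n\sigma\wedge\nabla_m\tau\vdash\pi$. Apply (A).
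- Reason in $\Diamond_n\sigma\wedge\Diamond_m\tau$, with $\varphi\in\Pi_{n+1}$. If $\sigma\wedge\Diamond_m\tau\vdash\varphi(\bar x)$, then $\sigma\vdash\rho_m(\tau)\to\varphi(\bar x)$. Reflection for $\sigma$, together with $\rho_m(\tau)$, gives $\varphi(x)$. Apply (B).

Finally, the operations preserve soundness, so every $\sigma\in\mathfrak G^0_T$ is consistent. By (B), $\sigma\le\Diamond_0\sigma$ would give $\sigma\vdash\mathrm{Con}(\sigma)$, contrary to Gödel's theorem. $\square$

Theorem 4 now gives $\mathfrak I\cong\mathfrak G^0_T$.

Homomorphisms preserve the relation $x\le\Diamond_0x$. The initial algebras $\mathfrak L$ and $\mathfrak F$ map into $\mathfrak G^0_{\mathrm{EA}}$, so both are irreflexive. Since $\mathfrak L^0=\mathfrak L$, Theorem 4 also gives $\mathfrak I\cong\mathfrak L$.

## 5. Bounded theories: $\mathfrak I\cong\mathfrak T$

A variable-free *RC-theory* is a filter of $\mathfrak F$. It is *bounded* if it is contained in a principal filter. We write $\langle X\rangle$ for the filter generated by $X$. Let $W_n\subseteq\mathfrak F$ be the set of values of the *words* $\Diamond_{i_1}\cdots\Diamond_{i_k}\top$ with $k\ge0$ and all $i_j\ge n$.

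The algebra $\mathfrak T$ consists of the bounded theories under reverse inclusion. Its operators, as defined in [1], are
$$\nabla_nS=\langle\Diamond_mx: m\le n,\ \Diamond_mx\in S\rangle,\qquad \Diamond_nS=\langle\Diamond_0u_0,\dots,\Diamond_nu_n\rangle,$$
where $u_i\in W_i$ satisfies $\nabla_i\langle u_i\rangle=\nabla_i\langle S\cap W_i\rangle$. We shall see that $u_i$ exists and is unique.

**Lemma 6.** *The following hold in $\mathfrak F$.*

(a) $W_n=\{w_n(\alpha):\alpha<\varepsilon_0\}$, *and* $W_0=\mathfrak F$.

(b) *Each member of $W_n$ is a finite meet of elements $d_k(\beta)$ with $k\ge n$. Each element $\Diamond_nx$ is a finite meet of elements $d_k(\beta)$ with $k\le n$.*

*Proof.* (a) Let $V_n=\{w_n(\alpha):\alpha<\varepsilon_0\}$. By Lemma 2(c), $V_n$ consists of $\top$ and all elements $d_n(\beta)\wedge v$ with $v\in V_{n+1}$. By Lemma 2(b), $d_n(\beta)\wedge d_n(\beta')=d_n(\max(\beta,\beta'))$. Induction on $\alpha$, for all $n$ and $\alpha'$, therefore gives $w_n(\alpha)\wedge w_n(\alpha')\in V_n$.

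Next, $V_n$ is closed under $\Diamond_k$ for $k\ge n$, by induction on $k-n$. Indeed $\Diamond_nw_n(\alpha)=w_n(\alpha+1)$, and for $k>n$
$$\Diamond_k\top=d_n(0)\wedge\Diamond_k\top,\qquad \Diamond_k(d_n(\beta)\wedge v)=d_n(\beta)\wedge\Diamond_kv.$$
Hence $W_n\subseteq V_n$ and $V_0=\mathfrak F$.

Conversely, $w_n(\alpha)\in W_n$ by induction on $\alpha$, because (2) gives
$$\Diamond_nu\wedge\Diamond_{i_1}\cdots\Diamond_{i_k}\top=\Diamond_{i_1}\cdots\Diamond_{i_k}\Diamond_nu\qquad\text{when all }i_j>n.$$

(b) The first claim follows by unfolding (6). For the second, write $x=w_0(\alpha)$ and unfold (6) only up to index $n$. This gives $x=c\wedge w_n(\ell^n\alpha)$, where $c$ is a finite meet of elements $d_k(\beta)$ with $k<n$. By (2), $\Diamond_nx=c\wedge d_n(\ell^n\alpha)$. $\square$

**The order isomorphism.** Let $e:\mathfrak F\to\mathfrak I$ be the canonical map $\mathfrak F\to\mathfrak L$ followed by $h^{-1}$. For $a\in I$, formula (8) reads
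$$a\le_{\mathfrak I}e(d_n(\beta))\iff\beta<a_n.\tag{10}$$
For $a\in E$ and $S\in\mathfrak T$ define
$$\mathrm{Th}(a)=\langle d_n(\beta):n<\omega,\ \beta<a_n\rangle,\qquad s(S)_n=\min\{\beta:d_n(\beta)\notin S\}.$$
By Lemma 2(b), $\mathrm{Th}(a)\subseteq\langle\bigwedge_nw_n(a_n)\rangle$, so $\mathrm{Th}(a)$ is bounded.

If $S\subseteq\langle x\rangle$, then $d_n(\beta)\in S$ implies $\beta<e(x)_n$ by (10). So $s(S)$ is a well-defined member of $E$. Lemma 2(a), applied to $\alpha=s(S)_n$, shows that $d_{n+1}(\ell\alpha)\notin S$. Hence $s(S)\in I$.

We claim that
$$\mathrm{Th}(s(S))=S,\qquad s(\mathrm{Th}(a))=\hat a.\tag{11}$$
By Lemma 2(b), $d_n(\beta)\in S$ iff $\beta<s(S)_n$. By Lemma 6, these elements generate $S$. This proves the first equation.

For the second, $s(\mathrm{Th}(a))$ lies in $I$ and dominates $a$, so it dominates $\hat a$. On the other hand, by (10) the filter $\{x:\hat a\le_{\mathfrak I}e(x)\}$ contains $\mathrm{Th}(a)$ and omits every $d_n(\hat a_n)$. Thus $s(\mathrm{Th}(a))_n\le\hat a_n$ for all $n$.

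Both maps preserve order. By (11), $\mathrm{Th}:I\to\mathfrak T$ is an order isomorphism, and so preserves top and meets. Also $\mathrm{Th}(a)=\mathrm{Th}(\hat a)$ for all $a\in E$.

**The operators.** Let $S=\mathrm{Th}(a)$ with $a\in I$. Lemma 6 gives
$$\nabla_nS=\mathrm{Th}(\nabla_na),\qquad \langle S\cap W_i\rangle=\mathrm{Th}(0,\dots,0,a_i,a_{i+1},\dots),$$
where $a_i$ stands in position $i$. The first equation says that $\mathrm{Th}$ preserves $\nabla_n$.

Let $b$ be the rounding of the sequence in the second equation. Then $\nabla_i\langle S\cap W_i\rangle=\mathrm{Th}(\nabla_ib)$. Here $b_i=a_i$, and the earlier coordinates of $b$ are computed from $a_i$ alone. Hence, for all $S,S'\in\mathfrak T$,
$$\nabla_i\langle S\cap W_i\rangle=\nabla_i\langle S'\cap W_i\rangle\iff s(S)_i=s(S')_i.\tag{12}$$

Take $S'=\langle w_i(\alpha)\rangle$. Then $\langle S'\cap W_i\rangle=S'$. Moreover $s(S')_i=\alpha$, by Lemma 2(b) and the irreflexivity of $\mathfrak F$. By (12) and Lemma 6(a), the condition defining $u_i$ has exactly one solution, namely $u_i=w_i(a_i)$. Therefore
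$$\Diamond_nS=\langle d_0(a_0),\dots,d_n(a_n)\rangle=\mathrm{Th}(a^{[n]})=\mathrm{Th}(\Diamond_na).$$
This proves $\mathfrak I\cong\mathfrak T$.

## 6. Cones: $\mathfrak I\cong\mathfrak C$

The *Ignatiev frame* is $I$ with the relations
$$zR_nb\iff z_n>b_n\text{ and }z_i=b_i\text{ for all }i<n.$$
Put $R_n^{-1}X=\{z\in I:zR_nb\text{ for some }b\in X\}$. A *cone* is a nonempty set of the form $C(a)=\{z\in I:z\text{ dominates }a\}$, where $a$ is a sequence of ordinals. The algebra $\mathfrak C$ consists of the cones, with intersection and the operators
$$\Diamond_nX=\bigcap_{i\le n}R_i^{-1}X,\qquad \nabla_nX=\bigcap\{R_i^{-1}D: i\le n,\ D\text{ a cone},\ X\subseteq R_i^{-1}D\}.$$
The empty intersection is $I$.

If $C(a)$ is nonempty, then $a\in E$ and $C(a)=C(\hat a)$. So the cones are exactly the principal down-sets of $\mathfrak I$, and $a\mapsto C(a)$ is an isomorphism of semilattices.

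For $a\in I$ we have
$$R_i^{-1}C(a)=C(a_0,\dots,a_{i-1},a_i+1,0,\dots).\tag{13}$$
The inclusion $\subseteq$ is immediate. If $z$ belongs to the right side, take $b=(z_0,\dots,z_{i-1},a_i,a_{i+1},\dots)$. This sequence lies in $I$ because $a,z\in I$ and $a_i<z_i$. It satisfies $zR_ib$ and $b\in C(a)$, which proves $\supseteq$.

Intersecting (13) over $i\le n$ gives
$$\Diamond_nC(a)=C(a^{[n]})=C(\Diamond_na).$$

By (13), every set in the intersection defining $\nabla_nC(a)$ is given by lower bounds on coordinates $0,\dots,n$, and $a$ satisfies these bounds. Hence $C(\nabla_na)\subseteq\nabla_nC(a)$.

Conversely, suppose $z\in I\setminus C(\nabla_na)$, so that $z_i<a_i$ for some $i\le n$. Then $b=(a_0,\dots,a_{i-1},z_i,0,\dots)$ lies in $I$. By (13), $R_i^{-1}C(b)$ contains $C(a)$ and omits $z$. Therefore $\nabla_nC(a)=C(\nabla_na)$.

This proves $\mathfrak I\cong\mathfrak C$ and completes the proof of Theorem 1. $\blacksquare$

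**Consequences.** Each of the five algebras is generated by its top, so the isomorphisms are unique and agree with those of [1]. Every variable-free formula is equivalent to $\bigwedge_nt_n(a_n)$ for exactly one $a\in I$. A variable-free sequent is provable iff it holds in $\mathfrak G_T$, and this is decided by evaluating both sides in $\mathfrak I$.

## References

1. L. D. Beklemishev, *Reflection calculus and conservativity spectra*, Russian Math. Surveys 73:4 (2018), 569–613; arXiv:1703.09314.
2. L. D. Beklemishev, *Provability algebras and proof-theoretic ordinals, I*, Ann. Pure Appl. Logic 128 (2004), 103–123.
3. L. D. Beklemishev, *Reflection principles and provability algebras in formal arithmetic*, Russian Math. Surveys 60:2 (2005), 197–268.
4. L. D. Beklemishev, *Calibrating provability logic: from modal logic to reflection calculus*, Advances in Modal Logic 9 (2012), 89–94.
5. L. D. Beklemishev, *A universal Kripke frame for the variable-free fragment of $\mathrm{RC}^\nabla$*, arXiv:1804.02641.
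6. L. D. Beklemishev, *Conservativity spectra and generalized Ignatiev model*, arXiv:2203.08583.
7. E. V. Dashkov, *On the positive fragment of the polymodal provability logic GLP*, Math. Notes 91 (2012), 318–333.
8. D. Fernández-Duque, *Worms and spiders: reflection calculi and ordinal notation systems*, arXiv:1605.08867.
9. P. Hájek and P. Pudlák, *Metamathematics of First-Order Arithmetic*, Springer, 1993.
10. E. Hermo Reyes and J. J. Joosten, *The logic of Turing progressions*, arXiv:1604.08705.
11. T. Icard, *A topological study of the closed fragment of GLP*, J. Logic Comput. 21 (2011), 683–696.
12. K. N. Ignatiev, *On strong provability predicates and the associated modal logics*, J. Symbolic Logic 58 (1993), 249–290.
13. J. J. Joosten, *Turing–Taylor expansions for arithmetic theories*, arXiv:1404.4483.
14. U. R. Schmerl, *A fine structure generated by reflection formulas over primitive recursive arithmetic*, Logic Colloquium '78, North-Holland, 1979, 335–350.
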